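\documentclass[amsmath,amssymb,aps,prd,twocolumn,nofootinbib]{revtex4-2}
\newcommand{\im}{\,\mathrm{Im}\,}
\newcommand{\re}{\,\mathrm{Re}\,}

\begin{document}

\title{Interference effects on $Z_{cs}(3985)$ absorption in a hot pion gas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this work we calculate how a pion gas changes the rate at which the $Z_{cs}(3985)$ turns into charmed meson pairs. We first show that the Born cross section for $Z_{cs}\pi\to\bar D_s^*D^*$, used in earlier studies, has an infinite thermal average. We then derive the rate at the same order in the $Z_{cs}$ coupling from a collisional master equation, without form factors and to all orders in the pion density. Apart from a threshold shift, the absorption cross section is a pure interference term. It is negative when pions scatter off the $Z_{cs}$ as they do off a $D$ meson, as the Weinberg--Tomozawa theorem requires for $S$ waves at leading chiral order. For a 10 mb $\pi D$ cross section its thermal average at $T=150$ MeV is $-(4$--$6)$ mb, whereas the Born values are of order $+0.1$ mb or smaller. We bound the resummed rate from both sides in closed form. In this setting it lies between 0.56 and 0.89 of the vacuum width at $T=120$, 135 and 150 MeV, so that collisions slow down the disappearance of the state.
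\end{abstract}

\maketitle

\section{Introduction}

The BESIII Collaboration discovered the $Z_{cs}^-(3985)$ in the $D_s^-D^{*0}$ and $D_s^{*-}D^0$ spectra, with central values $M=3982.5$ MeV for the mass and 12.8 MeV for the width~\cite{BES}. Its minimal quark content is $c\bar cs\bar u$. Whether it is a compact tetraquark, a molecule or a threshold effect is still debated. For our purposes the essential fact is that this mass lies 5--7 MeV \emph{above} the two thresholds.

Since the CMS evidence for the $X(3872)$ in Pb--Pb collisions~\cite{CMS}, the fate of such states in a hadron gas has become an experimental question. Abreu, Navarra and Vieira~\cite{ANV} computed the Born cross sections for $Z_{cs}$ absorption by light mesons. They obtained values of $10^{-3}$--$10^{-1}$ mb, found thermal absorption to exceed production, and suggested that the gas might suppress the state. The calculation was later refined with QCD sum rule form factors and inserted in a rate equation~\cite{Mult}. The same scheme has been applied to the $Z_c(3900)$~\cite{Zc} and, in 2026, to the $G(3900)$~\cite{G}. In it, collisions always add a positive term $n_\pi\langle\sigma v\rangle$ to the loss rate.

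Other approaches were developed for states below threshold. These include quasi-free scattering on the constituents~\cite{Hong}, thermally dressed meson loops~\cite{Cleven,MontanaX} and zero-range effective theory~\cite{BraatenX}. Above threshold a new difficulty appears. The state can decay first and one of its products can collide afterwards, which produces a $t$-channel singularity~\cite{Peierls,Grz}. Such singularities are known in charmed meson scattering~\cite{Lin,BraatenT}, and it is known that their subtraction can leave negative remainders~\cite{RIS,KLN}. To our knowledge they have not been treated for the $Z_{cs}$.

Here we calculate the loss rate directly, so that no subtraction has to be chosen. We use two established tools. One is the master equation of collisional decoherence~\cite{Joos,Gallis,Hornberger}. The other is the Schr\"odinger equation with a thermal imaginary potential, introduced for quarkonia~\cite{Laine} and used for dark matter annihilation~\cite{Kim,Binder} and for the $\alpha$--$\alpha$ resonance~\cite{Yao}. These last works are the closest to ours in method. The new results are the finite absorption cross section of Eq.~(\ref{general}), its sign in Eq.~(\ref{negative}), and the bounds to all orders in the density in Eq.~(\ref{bounds}).

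Section~\ref{form} sets up the formalism. In Section~\ref{cs} we exhibit the divergence of the Born result and derive the finite cross section. Section~\ref{th} contains the thermal average and its resummation. In Section~\ref{concl} we summarize the results and their limitations.

\section{The formalism}
\label{form}

We adopt the coupling of Refs.~\cite{ANV,Wu},
\begin{equation}
{\cal L}=\frac{g_Z}{\sqrt2}\,Z^{\dagger\mu}\left(\bar D^*_{s\mu}D+\bar D_sD^*_\mu\right)+{\rm h.c.},
\end{equation}
with $g_Z=6.0$--$6.7$ GeV. As in Ref.~\cite{ANV}, we work at order $g_Z^2$. The two channels then contribute additively, and we write the formulas for one of them.

Let $m_1$ and $m_2$ be the masses of the strange and nonstrange mesons, $\mu$ their reduced mass and $\xi=\mu/m_2$. If $\mathbf X$ is the center of mass and $\mathbf r$ the relative coordinate, the nonstrange meson is at $\mathbf X+\xi\mathbf r$. Near threshold the internal Hamiltonian is
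\begin{equation}
H=E\,|Z\rangle\langle Z|-\frac{\nabla_r^2}{2\mu}+g\left(|\chi\rangle\langle Z|+|Z\rangle\langle\chi|\right),
\end{equation}
where $E=M-m_1-m_2=k^2/2\mu$, $g^2=g_Z^2/(16Mm_1m_2)$ and $\chi(\mathbf r)\to\delta^3(\mathbf r)$. We call $|Z\rangle$ the core. The vacuum width is
\begin{equation}
\Gamma_0=\frac{g^2\mu k}{\pi}=\frac{g_Z^2\,k}{16\pi M^2}.
\end{equation}
The channels have $k=120$ and 104 MeV. In numerical estimates we replace them by two copies of an average channel,
\begin{equation}
k=112\ {\rm MeV},\quad \mu=992\ {\rm MeV},\quad \xi=0.51,
\label{pars}
\end{equation}
and $\Gamma_0$ denotes their sum, 10.1--12.6 MeV.

The medium is an isospin-symmetric Boltzmann gas of pions with momentum $p$, energy $\omega$ and flux
\begin{equation}
d\Phi=3\,\frac{d^3p}{(2\pi)^3}\,\frac p\omega\,e^{-\omega/T}.
\end{equation}
We make three approximations.
\begin{enumerate}
\item[(i)] Successive collisions are independent.
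\item[(ii)] The heavy particles are static during a collision. They take up the momentum transfer $\mathbf q$ and move between collisions.
\item[(iii)] Pions scatter elastically, without changing the spin of the target. The amplitudes are $f_Z$ on the core and $f_D$ on the nonstrange meson. Scattering on the strange meson is neglected.
\end{enumerate}

Chiral symmetry constrains these amplitudes. At leading order the $S$-wave amplitude on a heavy target depends only on its isospin~\cite{Weinberg,Tomozawa}. It vanishes for the $D_s^{(*)}$. For any isodoublet it is
\begin{equation}
f_{1/2}=\frac{\omega}{4\pi f_\pi^2},\qquad f_{3/2}=-\frac{\omega}{8\pi f_\pi^2},
\label{WT}
\end{equation}
with $f_\pi=92$ MeV. Both the $Z_{cs}$ and the $D^{(*)}$ are isodoublets, so $f_Z=f_D$ at this order, whatever the structure of the core. The equality survives a common unitarization of Eq.~(\ref{WT}). We refer to $f_Z=f_D$ as the \emph{universal} case, but we keep the two amplitudes independent in the general formulas.

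Let $a$ and $b$ be two configurations of the heavy system, with pion scattering amplitudes $F_a$ and $F_b$. Under (i) and (ii) the collision term for the density matrix is~\cite{Joos,Gallis,Hornberger}
\begin{equation}
\dot\rho_{ab}=\rho_{ab}\!\int\! d\Phi\left[\frac{2\pi i}{p}\left(F_a^0-F_b^{0*}\right)+\!\int\! d\Omega\,F_aF_b^*\right],
\label{master}
\end{equation}
where the superscript 0 denotes the forward direction. For the core $F=f_Ze^{i\mathbf q\cdot\mathbf X}$, and for the pair $F=f_De^{i\mathbf q\cdot(\mathbf X+\xi\mathbf r)}$.

We trace over $\mathbf X$ and over isospin. The phase $e^{i\mathbf q\cdot\mathbf X}$ cancels. Amplitudes and their products become averages over the total isospin $1/2$ and $3/2$, with weights $1/3$ and $2/3$; this average is understood below. By the optical theorem, Eq.~(\ref{master}) does not change the core probability $P=\langle Z|\rho|Z\rangle$. With $\psi(\mathbf r)=\langle\mathbf r|\rho|Z\rangle$, and with $\rho_c$ the pair block of $\rho$, we obtain
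\begin{align}
\dot P&=2g\im\langle\chi|\psi\rangle,\label{Pdot}\\
i\dot\psi&=(h-E)\psi+g\,(P-\rho_c)\chi .\label{psidot}
\end{align}
Here $h=-\nabla^2/2\mu+V(r)$, and
\begin{align}
V(r)&=V_\infty+i\int d\Phi\int d\Omega\,f_Df_Z^*\,j_0(\xi qr),\nonumber\\
V_\infty&=-\int d\Phi\,\frac{2\pi}{p}\left(f_D^0-f_Z^{0*}\right),
\label{V}
\end{align}
with $j_0(s)=\sin s/s$. For smooth amplitudes $V-V_\infty$ falls as $r^{-2}$, and hence it is integrable on $0<r<\infty$. The optical theorem also gives
\begin{equation}
W\equiv-\im V=\frac12\int d\Phi\,d\Omega\,\left|f_De^{i\xi\mathbf q\cdot\mathbf r}-f_Z\right|^2\ge0 .
\label{W}
\end{equation}
Thus a collision damps the coherence only to the extent that it distinguishes the pair from the core. In the universal case $V=-iW$, with
\begin{equation}
W(r)=\int d\Phi\int d\sigma_D\,[1-j_0(\xi qr)],
\label{Wuni}
\end{equation}
where $d\sigma_D=|f_D|^2d\Omega$. This function rises from zero at the origin to the collision rate $\Gamma_D=\int d\Phi\,\sigma_D$ of the $D$ meson.

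If the system starts in the core, $1-P$ and $\rho_c$ are of order $g^2$. At lowest order Eq.~(\ref{psidot}) relaxes to $\psi=-g(h-E)^{-1}\chi$, and Eq.~(\ref{Pdot}) gives the loss rate
\begin{equation}
\Gamma_Z=2g^2\im\langle\chi|(h-E)^{-1}|\chi\rangle .
\end{equation}
To evaluate it, let $u$ be the solution of
\begin{equation}
u''+[k^2-2\mu V(r)]\,u=0
\label{radial}
\end{equation}
that decays at infinity. It behaves there as $e^{iKr}$, with $K^2=k^2-2\mu V_\infty$ and $\im K>0$. Multiplying Eq.~(\ref{radial}) by $u^*$ and integrating, we find
\begin{equation}
\im[u^*(0)u'(0)]=2\mu\int_0^\infty W|u|^2dr>0 .
\label{flux}
\end{equation}
We may therefore set $u(0)=1$ and define $L=u'(0)$.

The $S$-wave kernel of $(h-E)^{-1}$ is $(\mu/2\pi)\phi(r_<)u(r_>)/(rr')$, where $\phi=r+O(r^3)$ is the regular solution. Near the origin it equals $(\mu/2\pi)[1/r_>+L+O(r_>)]$. The singular term is real and independent of the medium, and it only renormalizes $M$. The limit $\chi\to\delta^3$ then exists:
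\begin{equation}
\Gamma_Z=\Gamma_0\,\frac{\im L}{k}.
\label{rate}
\end{equation}
This expression contains no cutoff, and it sums any number of collisions.

Production is governed by the same quantity. If the pair states involved have a common occupation number $n_c$, then $\rho_c=n_c\mathbf 1$, which is stationary under Eq.~(\ref{master}). Eq.~(\ref{psidot}) then yields $\dot P=-\Gamma_Z(P-n_c)$.

Finally, consider two potentials $V_a$ and $V_b$. Integrating the derivative of $u_a'u_b-u_au_b'$ gives
\begin{equation}
L_a-L_b=-2\mu\int_0^\infty(V_a-V_b)\,u_au_b\,dr ,
\label{wronsk}
\end{equation}
which we shall use twice.

\section{Cross sections}
\label{cs}

Let us first examine $Z_{cs}\pi\to\bar D_s^*D^*$, the largest channel in Ref.~\cite{ANV}. It proceeds through $D$ exchange, with an amplitude proportional to
\begin{equation}
\frac{(\varepsilon_{D^*}\cdot p_\pi)\,(\varepsilon_Z\cdot\varepsilon_{D_s^*})}{t-m_D^2}.
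\end{equation}
Since $M>m_{D_s^*}+m_D$ and $m_{D^*}>m_D+m_\pi$, both vertices can be on shell. In the rest frame of the exchanged meson this fixes the energies
\begin{equation}
E_Z=\frac{M^2+m_D^2-m_{D_s^*}^2}{2m_D},\quad
E_\pi=\frac{m_{D^*}^2-m_D^2-m_\pi^2}{2m_D},
\end{equation}
and with them the momenta $P_Z$ and $P_\pi$. Only the angle $\alpha$ between these momenta is free, and
\begin{equation}
s=M^2+m_\pi^2+2(E_ZE_\pi-P_ZP_\pi\cos\alpha).
\end{equation}
For $0<\alpha<\pi$ the configuration is not collinear, so $t=m_D^2$ is an interior point of the physical interval of $t$. With $m_D=1867.2$, $m_{D^*}=2008.6$, $m_{D_s^*}=2112.2$ and $m_\pi=138$ MeV, this happens for
\begin{equation}
4122.9\ {\rm MeV}<\sqrt s<4125.4\ {\rm MeV}.
\end{equation}

The spin-summed numerator is positive at the pole, because $P_\pi\neq0$. The integral $\int dt/(t-m_D^2)^2$ therefore diverges throughout this window, and so does the thermal average at every $T>0$. No form factor that is nonzero on shell can cure this. The window lies 2--5 MeV above threshold and presumably explains the sharp maximum reported in Ref.~\cite{ANV}. The divergent part describes an ordinary decay followed by $D\pi\to D^*$, a loss that is already counted in $\Gamma_0$.

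For the three-body reactions $Z_{cs}\pi\to\bar D_sD^*\pi,\ \bar D_s^*D\pi$, which Ref.~\cite{ANV} does not include, the same problem occurs at every energy. We therefore define the absorption cross section through the quantity that enters a rate equation,
\begin{equation}
\Gamma_Z=\Gamma_0+\int d\Phi\,\sigma_{\rm abs}(p)+o(n_\pi).
\label{def}
\end{equation}
It measures the change of the loss rate and need not be positive.

Take $V_a=V$ and $V_b=V_\infty$ in Eq.~(\ref{wronsk}), so that $u_b=e^{iKr}$. Both potentials are linear in the density. Since $V-V_\infty$ is integrable, the Volterra series for the decaying solution gives $u=e^{iKr}[1+O(n_\pi)]$ uniformly in $r$. By dominated convergence,
\begin{equation}
L=ik-\frac{i\mu V_\infty}{k}-2\mu\!\int_0^\infty\!(V-V_\infty)e^{2ikr}dr+o(n_\pi).
\label{Lone}
\end{equation}
The integral we need is
\begin{equation}
\int_0^\infty\! j_0(Qr)e^{2ikr}dr=\frac{1}{2Q}\left[\pi\theta(Q-2k)+i\ln\left|\frac{Q+2k}{Q-2k}\right|\right].
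\label{int}
\end{equation}
We set $Q=\xi q$ and define $p_0=k/\xi\simeq220$ MeV. Eqs.~(\ref{V}), (\ref{rate}) and (\ref{Lone}) then give
\begin{widetext}
\begin{equation}
\sigma_{\rm abs}=\frac{\Gamma_0}{k}\left\{\frac{2\pi\mu}{kp}\re\!\left(f_D^0-f_Z^0\right)
-m_2\int\frac{d\Omega}{q}\left[\pi\,\theta(q-2p_0)\re(f_Df_Z^*)-\ln\left|\frac{q+2p_0}{q-2p_0}\right|\im(f_Df_Z^*)\right]\right\}.
\label{general}
\end{equation}
\end{widetext}
The first term is the shift of the threshold relative to the core. The rest is the interference between scattering before and after the decay. The total cross sections of the core and of the meson have dropped out.

In the universal case only one term survives:
\begin{equation}
\sigma_{\rm abs}=-\frac{\pi m_2\Gamma_0}{k}\int d\sigma_D\,\frac{\theta(q-2p_0)}{q}\;\le\;0 .
\label{negative}
\end{equation}
The sign holds for any energy dependence and any angular distribution. For isotropic scattering $d\sigma_D=\sigma_D\,q\,dq/2p^2$ with $0<q<2p$, and
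\begin{equation}
\sigma_{\rm abs}(p)=-\frac{\pi m_2\Gamma_0}{k}\,\sigma_D(p)\,\frac{p-p_0}{p^2}\,\theta(p-p_0).
\label{iso}
\end{equation}
The prefactor $\pi m_2\Gamma_0/k$ is 550--690 MeV. Hence $|\sigma_{\rm abs}|$ is comparable to $\sigma_D$ itself for $p\sim2p_0$.

Eq.~(\ref{negative}) can be checked with tree diagrams. Let $\mathbf P$ be the final relative momentum and $E_{\mathbf P}=P^2/2\mu$. The pion scatters either after or before the decay, and the amplitude is
\begin{equation}
gf_D\left[\frac1{E-E_{\mathbf P-\mathbf Q}+i\eta}+\frac1{E_{\mathbf P}-E+i\eta}\right].
\end{equation}
We square it, remove the factor $|f_D|^2$ and integrate over $d^3P/(2\pi)^3$. Each direct term gives $\Gamma_0/2\eta+O(\eta)$. This is the sequential process, and it leaves no finite remainder. The cross term gives
\begin{equation}
-\frac{2g^2\mu^2}{\pi}\re\!\int_0^\infty\! j_0(Qr)e^{2ikr}dr=-\frac{\pi m_2\Gamma_0}{kq}\,\theta(q-2p_0),
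\end{equation}
in agreement with Eq.~(\ref{negative}).

The contrast with a bound state is easy to see. For $k=i\gamma$ the constant in Eq.~(\ref{Wuni}) is weighted by $\int_0^\infty e^{-2\gamma r}dr=1/2\gamma$, and it produces the usual positive breakup rate. Above threshold this weight becomes $i/2k$. It no longer contributes to the rate, and only the negative interference remains.

\section{Thermal cross sections}
\label{th}

We now take the universal case with a constant, isotropic $\sigma_D$. Unitarizing Eq.~(\ref{WT}) through $\tan\delta_I=pf_I$ gives between 10 and 16 mb for $220<p<600$ MeV, so we use $\sigma_D=10$ mb as a reference. With $x=m_\pi/T$, the collision rate is
\begin{equation}
\Gamma_D=\Gamma_*(1+x)e^{-x},\qquad \Gamma_*=\frac{3\sigma_DT^3}{\pi^2}.
\end{equation}

Let $\omega_0=(p_0^2+m_\pi^2)^{1/2}$. We integrate Eq.~(\ref{iso}) with $d\Phi=(3/2\pi^2)p^2e^{-\omega/T}d\omega$. Since $1\le dp/d\omega\le\omega_0/p_0$ for $p\geq p_0$, the result is
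\begin{equation}
\frac{n_\pi\langle\sigma_{\rm abs}v\rangle}{\Gamma_0}=-\,c\,\frac{3m_2\sigma_DT^2}{2\pi k}\,e^{-\omega_0/T},
\label{first}
\end{equation}
where $1\le c\le\omega_0/p_0\simeq1.18$. At $T=150$ MeV the density is $n_\pi=0.112$ fm$^{-3}$, and
\begin{equation}
\langle\sigma_{\rm abs}v\rangle=-(3.9\mbox{--}5.8)\ {\rm mb}.
\end{equation}
The range covers both $c$ and $g_Z$. In magnitude this is about forty times or more the 0.1 mb at the upper end of the regular two-body cross sections of Ref.~\cite{ANV}.

At this temperature the right side of Eq.~(\ref{first}) is close to $-1$. The linear form (\ref{def}) has thus broken down, and we must return to Eq.~(\ref{rate}). We do so in three steps: a comparison inequality, a solvable potential, and a bound on the true potential.

First, let $V_a$ and $V_b$ have the same real part, and suppose that $C^{-1}\le W_a/W_b\le C$ for all $r>0$. Then
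\begin{equation}
|W_a-W_b|\le\left(C^{1/2}-C^{-1/2}\right)\sqrt{W_aW_b}.
\end{equation}
We insert this in Eq.~(\ref{wronsk}) and apply the Cauchy--Schwarz inequality. With Eq.~(\ref{flux}) we obtain
\begin{equation}
|L_a-L_b|\le\left(C^{1/2}-C^{-1/2}\right)\sqrt{\im L_a\im L_b}.
\end{equation}
The ratio $w=\im L_a/\im L_b$ therefore obeys $|w^{1/2}-w^{-1/2}|\le C^{1/2}-C^{-1/2}$, that is,
\begin{equation}
C^{-1}\le\frac{\Gamma_Z[V_a]}{\Gamma_Z[V_b]}\le C .
\label{compare}
\end{equation}
This is a form of the Schwarz--Pick property of Weyl functions. It shows that the relative error in the rate never exceeds the uniform relative error in $W$.

Second, consider the P\"oschl--Teller potential $V=-i\bar\Gamma\tanh^2\lambda r$, and define
\begin{equation}
U=\frac{2\mu\bar\Gamma}{\lambda^2},\quad
\epsilon^2=-\frac{k^2}{\lambda^2}-iU,\quad
\nu^2=\frac14-iU,
\end{equation}
with $\re\epsilon>0$ and $\re\nu>0$. In the variable $y=\lambda r$, Eq.~(\ref{radial}) reads $u''+[(\nu^2-\frac14)\,{\rm sech}^2y-\epsilon^2]u=0$. Its decaying solution is the Ferrers function $\mathsf P^{-\epsilon}_{\nu-1/2}(\tanh y)$. The value and the derivative of this function at zero are given in Ref.~\cite{DLMF}, and their ratio yields
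\begin{equation}
\bar L=-2\lambda\,G\!\left(\frac{\epsilon+\nu}2\right)G\!\left(\frac{\epsilon-\nu}2\right),
\label{PT}
\end{equation}
where $G(z)=\Gamma(z+\frac34)/\Gamma(z+\frac14)$ is a ratio of Euler functions. For $U\to0$ we recover $\bar L=ik$.

Third, in the Appendix we prove that the true potential, with the physical pion mass, satisfies
\begin{equation}
A\le\frac{W(r)}{\Gamma_*\tanh^2\lambda r}\le B,\qquad\lambda=2\xi T,
\label{AB}
\end{equation}
for all $r>0$, where
\begin{equation}
A=0.8\,(1+x)e^{-x},\qquad B=\left(1+x+\frac{x^2}3\right)e^{-x}.
\end{equation}
Choosing $\bar\Gamma=\Gamma_*\sqrt{AB}$ and $C=\sqrt{B/A}$, we arrive at
\begin{equation}
\frac1C\,\frac{\im\bar L}{k}\;\le\;\frac{\Gamma_Z}{\Gamma_0}\;\le\;C\,\frac{\im\bar L}{k}.
\label{bounds}
\end{equation}
These bounds hold for every $T$, $\sigma_D$ and $k>0$, and they do not involve $g_Z$.

\begin{table*}
\caption{The ratio $\Gamma_Z/\Gamma_0$ for the parameters of Eq.~(\ref{pars}). The first-order range is obtained from Eq.~(\ref{first}) and the all-order range from Eq.~(\ref{bounds}), both for the universal case and rounded outwards. The last column is Eq.~(\ref{transp}).}
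\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccccccc}
$T$ (MeV)&$\sigma_D$ (mb)&$\Gamma_D$ (MeV)&First order&$U$&$C$&$\im\bar L/k$&All orders&$f_Z=0$\\
\hline
120&10&9.2&$[0.58,\,0.65]$&1.194&1.227&0.72&$[0.58,\,0.89]$&1.06\\
135&10&14.0&$[0.32,\,0.44]$&1.416&1.210&0.69&$[0.56,\,0.84]$&1.12\\
150&10&20.2&$[-0.01,\,0.15]$&1.637&1.197&0.68&$[0.57,\,0.82]$&1.20\\
150&30&60.5&$[-2.1,\,-1.5]$&4.910&1.197&0.71&$[0.59,\,0.85]$&1.72\\
\end{tabular}
\end{ruledtabular}
\end{table*}

The results are collected in Table~\ref{tab}. The entries follow from $G(z)=G(z+1)(4z+1)/(4z+3)$ and the Stirling series
\begin{equation}
\ln G(z)=\frac12\ln z+\frac1{64z^2}-\frac5{2048z^4}+\dots
\end{equation}
In the third row, for instance, the arguments in Eq.~(\ref{PT}) are $0.873-0.950i$ and $-0.103-0.112i$. This gives $\bar L/\lambda=-0.363+0.500i$, to be compared with $k/\lambda=0.732$.

In every row the upper bound is below one. At $T=150$ MeV and $\sigma_D=10$ mb the rate is lowered by 1.8--5.5 MeV, while a Born cross section of 0.1 mb would raise it by 0.2 MeV. The last row triples $\sigma_D$, which brings $\Gamma_D$ near the thermal width of about 70 MeV found in Ref.~\cite{MontanaD}. The result hardly changes. Physically, the imaginary potential reflects part of the outgoing wave back to the core, a mechanism akin to the Zeno~\cite{Zeno} and Landau--Pomeranchuk--Migdal~\cite{Migdal} effects.

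The suppression does not persist to arbitrarily high collision rates. For $U\to\infty$ we have $\epsilon-\nu\to0$ and $\epsilon+\nu\simeq2\sqrt{-iU}$, so that
\begin{equation}
\im\bar L\simeq2G(0)\sin\frac\pi8\;\lambda U^{1/4}\simeq0.26\,\lambda U^{1/4}.
\end{equation}
Since $C$ does not depend on the normalization of the flux, the true rate also grows as the fourth root of the density at fixed $T$. It first falls and then rises, and no thermal cross section can reproduce this behavior.

It is instructive to switch off the scattering on the core. For $f_Z=0$ the potential is constant and $L=iK$. Omitting the real threshold shift, we find
\begin{equation}
\frac{\Gamma_Z}{\Gamma_0}=\re\sqrt{1+\frac{i\Gamma_D}{2E}}\;>\;1 .
\label{transp}
\end{equation}
This is what one obtains by dressing only the meson propagator in the loop. As Table~\ref{tab} shows, the interference required by Eq.~(\ref{WT}) reverses the sign of the medium effect.

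\section{Concluding remarks}
\label{concl}

We have shown that the largest Born contribution to $Z_{cs}$ absorption has no finite thermal average. At the same order in $g_Z$ we have derived a finite, cutoff-independent rate for the loss induced by elastic pion collisions, to all orders in the density. For universal amplitudes its first-order term is negative, and for a 10 mb $\pi D$ cross section it is much larger than the regular two-body terms. After resummation the rate is reduced by 11--44\% in the cases of Table~\ref{tab}. Gain and loss are multiplied by the same factor, so the gas delays the approach of the $Z_{cs}$ abundance to equilibrium. The formulas apply to any narrow $S$-wave resonance of this kind, in which only one decay product scatters.

The ranges in Table~\ref{tab} are bounds within our approximations and not total uncertainties. There are three main limitations.

The first is the expansion in $g_Z^2$, which we share with Ref.~\cite{ANV}. Its parameter is $\Gamma_0/4E\simeq0.4$--$0.5$. Higher orders make the decay nonexponential and may change the size of the effect substantially, and we have not proved that the sign survives them. The analysis does not apply if the $Z_{cs}$ is a virtual state.

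The second is that $f_Z=f_D$ is guaranteed only for $S$ waves at leading chiral order, while the relevant pions have $p>220$ MeV. Eqs.~(\ref{rate}) and (\ref{general}) allow for different amplitudes, and Eq.~(\ref{transp}) shows that the sign can then change. Recoil during a collision, kaons and inelastic channels are not included in our numbers.

The third is that $\Gamma_Z$ refers to a stationary gas. The time $1/\Gamma_D$ is comparable to the duration of the hadronic phase, so a prediction of the final yield requires the time-dependent Eqs.~(\ref{Pdot}) and (\ref{psidot}). Such a calculation should retain the interference term, which can decide whether the medium speeds up or slows down the decay.

\appendix*
\section{Bounds on the potential}

Here we prove Eq.~(\ref{AB}). For isotropic scattering the angular average of $j_0(\xi qr)$ is $j_0^2(\xi pr)$. Let $a(s)=1-j_0^2(s)$, and let $\langle\cdot\rangle$ denote the average with weight $p^2e^{-p/T}dp/2T^3$. Then
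\begin{equation}
W=\Gamma_*\langle b(p)\,a(\xi pr)\rangle,\qquad b(p)=\frac p\omega\,e^{-(\omega-p)/T},
\end{equation}
and $b$ is increasing. Elementary integrations give, with $y=2\xi Tr$,
\begin{gather}
\langle a\rangle=\frac{y^2}{1+y^2},\qquad\langle b\rangle=(1+x)e^{-x},\nonumber\\
\frac{\langle bp^2\rangle}{\langle p^2\rangle}=B .
\end{gather}

The function $\tilde a(s)=a(\min(s,\pi))$ is nondecreasing. Since $j_0^2<0.048$ for $s\ge\pi$, we have $0.952\,\tilde a\le a\le\tilde a$. Chebyshev's integral inequality then gives
\begin{equation}
\langle ba\rangle\ge0.952\,\langle b\tilde a\rangle\ge0.952\,\langle b\rangle\langle a\rangle .
\label{low}
\end{equation}

Next, $a(s)/s^2$ is decreasing. Its derivative is $-J(2s)/2s^5$, where $J(t)=t^2+t\sin t+4\cos t-4$. The function $J$ and its first two derivatives vanish at $t=0$, and $J'''=\sin t-t\cos t\ge0$ on $[0,4]$. For $t\ge4$ we have $J\ge t^2-t-8>0$. Thus $J\ge0$ everywhere. Chebyshev's inequality, with an extra factor $p^2$ in the weight, now gives
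\begin{equation}
\langle ba\rangle\le B\,\langle a\rangle .
\label{up}
\end{equation}

Finally, the function $(1+y^{-2})\tanh^2y$ is at least one, because $\sinh y\ge y$, and it tends to one at both ends. It is stationary only where $\sinh2y=2y(1+y^2)$. The power series of $\sinh 2y$ shows that this equation has a single positive root, $y\simeq1.43$, where the function equals 1.184. Therefore
\begin{equation}
\frac{\tanh^2y}{1.19}\le\langle a\rangle\le\tanh^2y .
\end{equation}
Together with Eqs.~(\ref{low}) and (\ref{up}), and $0.952/1.19=0.8$, this proves Eq.~(\ref{AB}).

\end{document}
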